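\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\divrg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{\bf An elementary proof of H\"older stability for the Winkler
coefficient of a nanoplate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
\noindent
Alessandrini, Morassi, Rosset, Sincich and Vessella proved that the Winkler
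coefficient of a clamped isotropic nanoplate is determined with H\"older
stability by the deflection due to one concentrated load. We give a short,
self-contained proof of their theorem. Isotropy turns the sixth-order equation
into a first-order inequality $|\db U|\le M|U|$ for a vector of derivatives of
the deflection, and the necessary unique continuation then comes down to
counting the zeros of a holomorphic function. The proof uses no Carleman
estimate, doubling inequality, $A_p$ weight or fractional elliptic regularity.
It also removes one of the smoothness assumptions on the elastic tensors.

\medskip
\noindent\textbf{Mathematical Subject Classifications (2020)}: Primary: 35R30;
Secondary: 35B60, 30G20, 74K20.

\medskip
\noindent\textbf{Key words}: Nanoplate, Winkler foundation, H\"older stability,
similarity principle

\section{Introduction}\label{Introduction}

A nanoplate mounted in a device is often attached to a support in its interior
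as well as along its edge. In Winkler's model the support pushes back with a
force proportional to the local deflection. The proportionality factor
$\kappa\ge0$ varies from point to point and is hard to measure directly, so it
is natural to try to recover it from a loading test.

Let $\Omega\subset\R^2$ be the middle surface of a clamped nanoplate, and apply
a transverse force $f$ at a point $P_0\in\Omega$. In the Kirchhoff--Love model
based on the strain gradient theory of Lam et al.\ \cite{Lam}, \cite{KMZ}, the
deflection $w$ solves
\begin{equation}\label{eq:bvp}
\begin{cases}
\LL w+\kappa w=f\delta_{P_0}&\text{in }\Omega,\\
w=w_{,n}=w_{,nn}=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $n$ is the outer normal and
\[
\LL w=\divrg\divrg\big((\mathbb P+\mathbb P^h)\nabla^2w\big)
-\divrg\divrg\divrg\big(\mathbb Q\nabla^3w\big).
\]
The tensor $\mathbb P$ is that of classical plate theory, while $\mathbb P^h$
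and $\mathbb Q$ account for size effects.

Alessandrini, Morassi, Rosset, Sincich and Vessella \cite{AMRSV} proved the
following for isotropic materials. If $\kappa_1,\kappa_2$ are a priori bounded
in $L^\infty\cap H^s$, with $0<s<1$, and the corresponding deflections differ by
at most $\epsilon$ in $L^2(\Omega)$, then $\kappa_1-\kappa_2$ is
$O(\epsilon^\beta)$ in $L^2$ on every interior subset. Our purpose is to give a
simpler proof of this result, which is Theorem \ref{theo:main} below.

The argument of \cite{AMRSV} follows a scheme introduced by Alessandrini
\cite{Al} and applied to classical plates in \cite{AMRV}; see \cite{CT} for a
related method. One first estimates the product $(\kappa_1-\kappa_2)w_1$, and
then removes the factor $w_1$, which may vanish. In \cite{AMRSV} the first step
rests on an interior $H^{6+s}$ estimate. The second rests on the three spheres
and doubling inequalities of \cite{MRSV1}, which come from a Carleman estimate
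for $\Delta^3$. These are converted into a Lipschitz propagation of smallness,
as in \cite{MRSV2}, and into an $A_p$ property, as in \cite{GL}. The recent work
\cite{MRS} on nanoplates also draws its unique continuation from
\cite{MRSV1}, \cite{MRSV2}.

We keep the two-step scheme and replace the proof of each step. For the first,
we move all derivatives onto a test function, so that no regularity theory is
needed. For the second, we observe that an isotropic operator $\LL$ contains
only the complex derivatives $\partial^j\db^kw$ with $j\le3$ and $k\le3$. Since
$w$ is real, the vector
\begin{equation}\label{eq:U}
U=\big(\partial^j\db^kw\big)_{0\le j\le3,\ 0\le k\le2}\in\C^{12}
\end{equation}
then satisfies $|\db U|\le M|U|$ away from $P_0$ (Proposition
\ref{prop:system}). Hence $|U|$ is locally comparable to the modulus of a
holomorphic vector, and it can be small only on a set of small area. One
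integration by parts, applied to each derivative, transfers this property from
$U$ to $w$ (Propositions \ref{prop:local} and \ref{prop:global}).

The individual tools are classical. The comparison with a holomorphic function
is the similarity principle of Carleman, Bers and Vekua \cite{Ve}, in the vector
form found for instance in \cite{FHS}. It was used for quantitative unique
continuation in \cite{KSW}, and first-order systems have been used for unique
continuation in plane elasticity in \cite{Es}, \cite{NW}. The lower bound for
holomorphic functions is a crude form of the minimum modulus theorem
\cite{Le}. The integration by parts is the truncation estimate familiar from
equations with $L^1$ data \cite{BG}. Our contribution is the reduction of the
nanoplate equation to the system for \eqref{eq:U}, and the way these tools are
combined. We prove each of them in the form needed. Apart from textbook facts on
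Sobolev spaces, holomorphic and harmonic functions, and the constant coefficient
operator $\Delta^3$, we quote only one geometric property of Lipschitz domains,
stated in Section \ref{Notation}.

Section \ref{Direct} treats the direct problem and derives the first-order
system. Section \ref{Inverse} contains the stability theorem and its proof, and
Section \ref{Conclusions} adds a few comments.

\section{Notation}\label{Notation}

We write $B_r(P)$ for the open disc with center $P$ and radius $r$, $|E|$ for
the area of a set $E$, and
\[
\Omega_r=\{x\in\Omega:\dist(x,\partial\Omega)>r\}.
\]

\begin{definition}
A bounded domain $\Omega\subset\R^2$ is of \emph{Lipschitz class with constants
$\rho_0,M_0$} if every point of $\partial\Omega$ is the origin $O$ of a
Cartesian frame in which
$\Omega\cap B_{\rho_0}(O)=\{x\in B_{\rho_0}(O):x_2>\psi(x_1)\}$, where
$\psi(0)=0$ and $\|\psi\|_\infty+\rho_0\|\psi'\|_\infty\le M_0\rho_0$ on
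$(-\rho_0,\rho_0)$.
\end{definition}

For such a domain there is $h_0>0$, depending only on $M_0$, such that
\begin{equation}\label{eq:connected}
\Omega_{h\rho_0}\ \text{is connected for every }0<h<h_0.
\end{equation}
This is \cite[Proposition 5.5]{ARRV}. The definition used there has rectangles
in place of discs, which only changes the constants.

As in \cite{AMRSV}, norms are scaled with $\rho_0$:
\[
\|u\|_{L^2(\Omega)}=\rho_0^{-1}\Big(\int_\Omega u^2\Big)^{1/2},\qquad
\|u\|_{W^{k,\infty}(\Omega)}=\sum_{j=0}^k\rho_0^j\|\nabla^ju\|_{L^\infty(\Omega)}.
\]
For $0<s<1$ we set
\[
[u]_{H^s(\Omega)}^2=\int_\Omega\int_\Omega
\frac{|u(x)-u(y)|^2}{|x-y|^{2+2s}}\,dx\,dy .
\]
For a positive integer $k$, $H^{-k}$ is the dual of $H^k_0$. Functions in
$H^3_0(\Omega)$ are extended by zero to $\R^2$.

Indices after a comma denote partial derivatives, and repeated Cartesian indices
are summed. A dot between two tensors denotes full contraction. For symmetric
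tensors of order two and three we put $\tr A=A_{ii}$ and $(\tr A)_k=A_{iik}$,
respectively. We identify $\R^2$ with $\C$ and use
\[
\partial=\tfrac12\big(\partial_{x_1}-\mathrm i\,\partial_{x_2}\big),\qquad
\db=\tfrac12\big(\partial_{x_1}+\mathrm i\,\partial_{x_2}\big),\qquad
\Delta=4\partial\db .
\]

\section{The direct problem}\label{Direct}

Let $\Omega$ be a bounded domain of Lipschitz class with constants $\rho_0,M_0$.
For given positive numbers $M_1,d,\overline f,\overline\kappa$, assume
\begin{equation}\label{eq:data}
|\Omega|\le M_1\rho_0^2,\qquad P_0\in\Omega,\qquad
\dist(P_0,\partial\Omega)\ge d\rho_0,\qquad f=\rho_0^2\overline f,
\end{equation}
and let $\kappa$ be measurable with $0\le\kappa\le\overline\kappa/\rho_0$. The
elastic tensors are subject to three conditions.

\medskip\noindent\textit{i) Regularity.}
\[
\|\mathbb P\|_{W^{2,\infty}(\Omega)},\ \|\mathbb P^h\|_{W^{2,\infty}(\Omega)}
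\le A_2\rho_0^3,\qquad
\|\mathbb Q\|_{W^{3,\infty}(\Omega)}\le A_2\rho_0^5 .
\]

\noindent\textit{ii) Isotropy.} There are real functions $p_1,p_2,q_1,q_2$ such
that, for symmetric tensors $A,A'$ of the appropriate order,
\begin{align*}
(\mathbb P+\mathbb P^h)A\cdot A'&=p_1\,A\cdot A'+p_2\,\tr A\,\tr A',\\
\mathbb QA\cdot A'&=q_1\,A\cdot A'+q_2\,\tr A\cdot\tr A'.
\end{align*}

\noindent\textit{iii) Strong convexity.} For symmetric tensors $A$ of the
appropriate order,
\[
(\mathbb P+\mathbb P^h)A\cdot A\ge t(t^2+l^2)\xi_{\mathbb P}|A|^2,\qquad
\mathbb QA\cdot A\ge t^3l^2\xi_{\mathbb Q}|A|^2 .
\]
Here $t$ is the thickness and $l$ is the smallest material length scale. The
positive constants $\xi_{\mathbb P},\xi_{\mathbb Q}$ depend only on the lower
bounds $\alpha_0,\gamma_0>0$ in the conditions $\mu\ge\alpha_0$,
$2\mu+3\lambda\ge\gamma_0$ on the Lam\'e moduli.

\medskip
In \cite{AMRSV} isotropy is stated through the Cartesian components of the
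tensors. Contracting those formulas with $A$ and $A'$ gives \textit{ii)} with,
in the notation of that paper,
\[
p_1=B(1-\nu)+2a_2+5a_1,\quad p_2=B\nu+a_0-a_1-a_2,\quad
q_1=5b_1,\quad q_2=b_0-3b_1 .
\]
We shall not need these expressions.

We now make the problem dimensionless. Replace $\Omega$ by $\rho_0^{-1}\Omega$,
and replace $w$, $\kappa$, $\mathbb P$, $\mathbb P^h$, $\mathbb Q$ by
\begin{equation}\label{eq:scaling}
\frac{w(\rho_0x)}{\rho_0\overline f},\qquad \rho_0\kappa(\rho_0x),\qquad
\frac{\mathbb P(\rho_0x)}{\rho_0^3},\qquad
\frac{\mathbb P^h(\rho_0x)}{\rho_0^3},\qquad
\frac{\mathbb Q(\rho_0x)}{\rho_0^5}.
\end{equation}
Problem \eqref{eq:bvp} keeps its form, with $\rho_0=f=1$ and with $t,l$ replaced
by $t/\rho_0,l/\rho_0$. \emph{We use these units from now on, except in
\eqref{eq:apriori} and in the statement of Theorem \ref{theo:main}.} Positive
constants $c,C$ may change from line to line. They depend only on
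\[
\frac t{\rho_0},\ \frac l{\rho_0},\ \alpha_0,\ \gamma_0,\ d,\ M_0,\ M_1,\ A_2,\
\overline\kappa,
\]
which we call the \emph{data}, and on any further parameters indicated.

Take $A=A'$ in \textit{ii)}, first nonzero and trace-free, and then a tensor
power of the first basis vector. By \textit{i)} and \textit{iii)} we find
\begin{equation}\label{eq:coeff}
\|p_i\|_{W^{2,\infty}(\Omega)}+\|q_i\|_{W^{3,\infty}(\Omega)}\le C
\quad(i=1,2),\qquad q_1+q_2\ge c .
\end{equation}

A weak solution of \eqref{eq:bvp} is a real function $w\in H^3_0(\Omega)$ such
that
\begin{equation}\label{eq:weak}
\BB(w,v):=\int_\Omega(\mathbb P+\mathbb P^h)\nabla^2w\cdot\nabla^2v
+\mathbb Q\nabla^3w\cdot\nabla^3v+\kappa wv=v(P_0)
\end{equation}
for all $v\in H^3_0(\Omega)$. The next two statements are the energy estimates
of \cite[Section 3]{AMRSV}, in a shortened form.

\begin{prop}\label{prop:direct}
Problem \eqref{eq:bvp} has exactly one weak solution, and
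\[
\|w\|_{H^3(\R^2)}+\|w\|_{W^{1,\infty}(\R^2)}\le C .
\]
\end{prop}

\begin{proof}
The form $\BB$ is symmetric. By \textit{i)}, \textit{iii)} and Poincar\'e's
inequality,
\[
c\|v\|_{H^3}^2\le\BB(v,v)\le C\|v\|_{H^3}^2\qquad\text{for }v\in H^3_0(\Omega).
\]
Since $H^3(\R^2)$ embeds in $W^{1,\infty}(\R^2)$, the functional
$v\mapsto v(P_0)$ is bounded. The Riesz theorem gives a unique $w$, and
$c\|w\|_{H^3}^2\le w(P_0)\le C\|w\|_{H^3}$ gives the estimate.
\end{proof}

\begin{lem}\label{lem:positive}
There are $m_0>0$ and $\delta\in(0,d)$, depending only on the data, such that
$w\ge m_0$ in $B_\delta(P_0)$.
\end{lem}

\begin{proof}
Choose $\phi\in C_0^\infty(B_d(P_0))$ with $\phi(P_0)=1$ and
$\|\phi\|_{H^3}\le C$. By \eqref{eq:weak} and the Cauchy--Schwarz inequality,
\[
1=\BB(w,\phi)^2\le\BB(w,w)\,\BB(\phi,\phi)\le C\,w(P_0).
\]
The claim follows because $|\nabla w|\le C$.
\end{proof}

The following proposition is the key observation.

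\begin{prop}[First-order system]\label{prop:system}
If $B_{6r}(y)\subset\Omega\setminus\{P_0\}$, then
\begin{equation}\label{eq:H6}
\|w\|_{H^6(B_{5r}(y))}\le C,
\end{equation}
with $C$ depending on the data and on $r$. Moreover, the vector $U$ defined in
\eqref{eq:U} belongs to $H^1(B_{5r}(y))$ and satisfies
\begin{equation}\label{eq:dbar}
|\db U|\le M|U|\qquad\text{a.e. in }B_{5r}(y),
\end{equation}
where $M>0$ depends only on the data.
\end{prop}

\begin{proof}
By \textit{ii)},
\begin{equation}\label{eq:Lreal}
\LL u=(p_1u_{,ij})_{,ij}+(p_2u_{,ii})_{,jj}
-(q_1u_{,ijk})_{,ijk}-(q_2u_{,iik})_{,jjk}.
\end{equation}
For any operator $S$ of multiplication by a function we have
$\sum_i\partial_{x_i}S\partial_{x_i}=2(\partial S\db+\db S\partial)$. Thus each
repeated index contributes one $\partial$ and one $\db$. Explicitly,
\[
\LL u=\sum_{j=0}^2\partial^{2-j}\db^j\big(\tilde p_j\,\partial^j\db^{2-j}u\big)
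-\sum_{j=0}^3\partial^{3-j}\db^j\big(\tilde q_j\,\partial^j\db^{3-j}u\big),
\]
where $\tilde p_0=\tilde p_2=4p_1$, $\tilde p_1=8p_1+16p_2$,
$\tilde q_0=\tilde q_3=8q_1$ and $\tilde q_1=\tilde q_2=24q_1+32q_2$. No term
contains more than three $\partial$'s or more than three $\db$'s.

Expand by Leibniz's rule. By \eqref{eq:coeff} and density, the expansion holds
in $H^{-3}$ for $u\in H^3$. The coefficient of $\partial^3\db^3u$ is
$-64(q_1+q_2)$, which is bounded away from zero. Dividing $\LL w+\kappa w=0$ by
it, we obtain in $B_{6r}(y)$
\begin{equation}\label{eq:complex}
\tfrac1{64}\Delta^3w=\partial^3\db^3w
=\sum_{\substack{0\le j,k\le3\\ j+k\le5}}e_{jk}\,\partial^j\db^kw,
\qquad \|e_{jk}\|_{W^{\max\{j+k-3,0\},\infty}(\Omega)}\le C .
\end{equation}

Suppose that $w\in H^n(D)$ on a disc $D\subset B_{6r}(y)$, with $n\in\{3,4,5\}$.
A term of the sum with $j+k\le n$ lies in $L^2(D)$. A term with $j+k>n$ lies in
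$H^{n-j-k}(D)$, because $e_{jk}$ has $j+k-3\ge j+k-n$ bounded derivatives. Hence
$\|\Delta^3w\|_{H^{n-5}(D)}\le C\|w\|_{H^n(D)}$. Interior regularity for the
constant coefficient operator $\Delta^3$ gives, on any smaller concentric disc
$D'$,
\[
\|w\|_{H^{n+1}(D')}\le
C\big(\|\Delta^3w\|_{H^{n-5}(D)}+\|w\|_{H^n(D)}\big)\le C\|w\|_{H^n(D)},
\]
with constants depending also on the two radii. Three such steps prove
\eqref{eq:H6}, and therefore $U\in H^1(B_{5r}(y))$.

Finally, $w$ is real, so $\partial^j\db^3w=\overline{\partial^3\db^jw}$. It
follows that every $\partial^j\db^kw$ with $j,k\le3$ and $(j,k)\ne(3,3)$ is a
component of $U$ or the conjugate of one. By \eqref{eq:complex}, also
$|\partial^3\db^3w|\le C|U|$, with $C$ depending only on the data. All the
components of $\db U$ are among these derivatives, and \eqref{eq:dbar} follows.
\end{proof}

\section{The inverse problem}\label{Inverse}

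For some $s\in(0,1)$, the unknown coefficient is required to satisfy
\begin{equation}\label{eq:apriori}
\kappa\ge0\ \text{ a.e. in }\Omega,\qquad
\|\kappa\|_{L^\infty(\Omega)}+\rho_0^{s-1}[\kappa]_{H^s(\Omega)}
\le\frac{\overline\kappa}{\rho_0}.
\end{equation}

\begin{theo}[{\cite[Theorem 4.1]{AMRSV}}]\label{theo:main}
Let $\Omega\subset\R^2$ be a bounded domain of Lipschitz class with constants
$\rho_0,M_0$. Assume \eqref{eq:data} and conditions i), ii), iii). For $i=1,2$,
let $\kappa_i$ satisfy \eqref{eq:apriori}, and let $w_i\in H^3_0(\Omega)$ be the
weak solution of \eqref{eq:bvp} with $\kappa=\kappa_i$. If $\epsilon>0$ and
\begin{equation}\label{eq:error}
\|w_1-w_2\|_{L^2(\Omega)}\le\epsilon\rho_0\overline f,
\end{equation}
then, for every $\sigma>0$,
\begin{equation}\label{eq:stability}
\|\kappa_1-\kappa_2\|_{L^2(\Omega_{\sigma\rho_0})}\le\frac C{\rho_0}\,\epsilon^\beta .
\end{equation}
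The constants $C>0$ and $\beta\in(0,1)$ depend only on the data, $s$ and
$\sigma$.
\end{theo}

The statement in \cite{AMRSV} assumes in addition that $\mathbb P,\mathbb P^h$
are bounded in $H^{2+s}(\Omega)$ and $\mathbb Q$ in $H^{3+s}(\Omega)$. We do not
need this.

Before proving the theorem we estimate the area of the set where the solution
$w$ of \eqref{eq:bvp} is small, first in a disc and then in $\Omega_\sigma$.

\begin{prop}[Local sublevel estimate]\label{prop:local}
Let $0<r\le1/(30M)$, with $M$ as in \eqref{eq:dbar}. Suppose that
$B_{6r}(y)\subset\Omega\setminus\{P_0\}$ and $|w(y)|\ge m>0$. Then
\[
\big|\{x\in B_r(y):|w(x)|<\tau\}\big|\le C\tau^\theta
\qquad\text{for }0<\tau\le1,
\]
where $C,\theta>0$ depend only on the data, $r$ and $m$.
\end{prop}

\begin{proof}
\emph{Step 1: comparison of $U$ with a holomorphic vector.}
Let $D=B_{5r}(y)$. Define the matrix $A=(\db U)U^*/|U|^2$ where $U\ne0$, and
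$A=0$ elsewhere. By \eqref{eq:dbar}, $\db U=AU$, and $|A|\le M$ in the operator
norm. The Cauchy transform
\[
Tg(z)=\frac1\pi\int_D\frac{g(\xi)}{z-\xi}\,d\xi_1\,d\xi_2
\]
satisfies $\db Tg=g$ in $D$ and $\|Tg\|_\infty\le10r\|g\|_\infty$. Since
$10rM\le\frac13$, the map $\Psi\mapsto I-T(\Psi A)$ is a contraction on bounded
matrix functions. Its fixed point satisfies
\[
\db\Psi=-\Psi A,\qquad |\Psi-I|\le\tfrac12 .
\]
The product rule applies to $F=\Psi U$, because $U\in H^1(D)$ and $\Psi$,
$\db\Psi$ are bounded. It gives $\db F=0$. By Weyl's lemma $F$ is holomorphic in
$D$, and
\begin{equation}\label{eq:similar}
\tfrac12|U|\le|F|\le\tfrac32|U|\qquad\text{a.e. in }D .
\end{equation}
By \eqref{eq:H6} and the mean value property, $|F|\le K$ on
$\overline{B_{4r}(y)}$, with $K$ depending only on the data and $r$. Since $w$
is a component of $U$, and $w$ and $F$ are continuous, $|F(y)|\ge m/2$.

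\smallskip
\emph{Step 2: the set where $U$ is small.}
Let $e=F(y)/|F(y)|$ and $h(\zeta)=K^{-1}e^*F(y+4r\zeta)$. The scalar function
$h$ is holomorphic near the closed unit disc, where $|h|\le1$, and
$|h(0)|\ge a:=m/(2K)$. Let $\zeta_1,\dots,\zeta_n$ be its zeros in
$|\zeta|<\frac12$, repeated according to multiplicity, and put
\[
G(\zeta)=h(\zeta)\prod_{j=1}^n\frac{1-\overline{\zeta_j}\,\zeta}{\zeta-\zeta_j}.
\]
By the maximum principle $|G|\le1$ in the unit disc, while $|G(0)|\ge2^na$.
Hence $n\le N:=1+\log_2(1/a)$. The function $-\log|G|$ is harmonic and
nonnegative in $|\zeta|<\frac12$, so Harnack's inequality gives
$|G|\ge|G(0)|^3\ge a^3$ in $|\zeta|<\frac14$. Therefore
\[
|h(\zeta)|\ge a^3\prod_{j=1}^n\frac{|\zeta-\zeta_j|}2
\qquad\text{for }|\zeta|<\tfrac14 .
\]
For $0<\varrho\le1$, the set $\{|\zeta|<\frac14:|h(\zeta)|<a^3\varrho^N\}$ is
thus covered by the discs $B_{2\varrho}(\zeta_j)$, and its area is at most
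$4\pi N\varrho^2$. The same bound is trivial for $\varrho>1$. Since
$K|h(\zeta)|\le|F(y+4r\zeta)|$, we conclude from \eqref{eq:similar} that
\begin{equation}\label{eq:Usmall}
\big|\{x\in B_r(y):|U(x)|<\tau\}\big|\le C\tau^{2/N}\qquad\text{for all }\tau>0 .
\end{equation}

\smallskip
\emph{Step 3: from $U$ to $w$.}
Let $g\in H^2(\R^2)$ be real with compact support, and let
$g_\tau=\max\{-\tau,\min\{g,\tau\}\}$. Then
\[
\int_{\{|g|<\tau\}}|\nabla g|^2=\int\nabla g_\tau\cdot\nabla g
=-\int g_\tau\,\Delta g\le\tau\|\Delta g\|_{L^1}.
\]
By Chebyshev's inequality,
\begin{equation}\label{eq:trunc}
\big|\{|g|<\tau,\ |\nabla g|\ge\tau^{1/3}\}\big|\le\tau^{1/3}\|\Delta g\|_{L^1}.
\end{equation}
Let $v$ be the product of $w$ and a standard cutoff function that equals $1$ on
$B_r(y)$ and is supported in $B_{2r}(y)$. By \eqref{eq:H6},
$\|v\|_{H^6(\R^2)}\le C$. Fix $\tau\in(0,1]$ and set $\tau_k=\tau^{3^{-k}}$, so
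that $\tau=\tau_0\le\tau_1\le\dots\le\tau_5$. For $k=0,\dots,4$, apply
\eqref{eq:trunc} at the level $\tau_k$ to each partial derivative $g$ of $v$ of
order $k$. The union $E$ of the resulting sets has area at most $C\tau_5$.

At a point of $B_r(y)\setminus E$ where $|w|<\tau$, induction on $k$ shows that
all partial derivatives of $w$ of order $k$ have modulus less than $\tau_k$, for
$k=0,\dots,5$. In particular, $|U|<\sqrt{12}\,\tau_5$ at that point. By
\eqref{eq:Usmall},
\[
\big|\{x\in B_r(y):|w(x)|<\tau\}\big|\le C\tau_5+C\tau_5^{2/N}.
\]
This is the claim, with $\theta=3^{-5}\min\{1,2/N\}$.
\end{proof}

\begin{prop}[Global sublevel estimate]\label{prop:global}
For every $\sigma>0$ there are $C,\theta>0$, depending only on the data and
$\sigma$, such that
\[
\big|\{x\in\Omega_\sigma:|w(x)|<\tau\}\big|\le C\tau^\theta
\qquad\text{for }0<\tau\le1 .
\]
\end{prop}

\begin{proof}
Decreasing $\sigma$ if necessary, we may assume by \eqref{eq:connected} that
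$\Omega_\sigma$ is connected and contains $P_0$. Let
$r=\min\{\sigma/7,\ \delta/7,\ 1/(30M)\}$, with $\delta$ as in Lemma
\ref{lem:positive}. Take a maximal family of points $x_1=P_0,x_2,\dots,x_J$ of
$\Omega_\sigma$ with mutual distances at least $r/4$. The discs $B_{r/8}(x_j)$
are disjoint and lie in $\Omega$, so $J\le64M_1/(\pi r^2)$. The discs
$V_j=B_{r/4}(x_j)$ cover the connected set $\Omega_\sigma$. We can therefore
number them so that each $V_j$ with $j\ge2$ meets some $V_i$ with $i<j$.

It suffices to prove, by induction on $j$, that
\begin{equation}\label{eq:induction}
\big|\{x\in V_j:|w(x)|<\tau\}\big|\le C_j\tau^{\theta_j}
\qquad\text{for }0<\tau\le1,
\end{equation}
with $C_j,\theta_j>0$ depending only on the data, $\sigma$ and $j$. If
$V_j\subset B_\delta(P_0)$, as is the case for $j=1$, this follows from Lemma
\ref{lem:positive}.

Otherwise, choose $m\in(0,1]$ so small that $C_im^{\theta_i}<\pi r^2/16=|V_i|$
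for all $i<j$, and take $i<j$ such that $V_i$ meets $V_j$. By
\eqref{eq:induction} for $V_i$, there is $y\in V_i$ with $|w(y)|\ge m$. We have
$V_j\subset B_r(y)$ and $\dist(y,\partial\Omega)>6r$. Also $|y-P_0|>6r$, since
$V_j$ is not contained in $B_{7r}(P_0)$. Proposition \ref{prop:local} now gives
\eqref{eq:induction} for $V_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Conditions \eqref{eq:apriori}, \eqref{eq:error} and \eqref{eq:stability} are
invariant under \eqref{eq:scaling}, so we take $\rho_0=\overline f=1$. Constants
may now depend on $s$ and $\sigma$ as well. Put $\eta=\kappa_1-\kappa_2$. Since
$|\eta|\le\overline\kappa$, we may assume $\epsilon<1$.

Subtract the weak formulations for $w_1$ and $w_2$, and move all derivatives
onto the test function. This gives
\[
\int_\Omega\eta\,w_1\varphi=-\int_\Omega(w_1-w_2)(\LL\varphi+\kappa_2\varphi)
\qquad\text{for }\varphi\in C_0^\infty(\Omega).
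\]
By \eqref{eq:coeff}, \eqref{eq:Lreal} and \eqref{eq:error}, the modulus of the
right-hand side is at most $C\epsilon\|\varphi\|_{H^6}$. Choose
$\chi\in C_0^\infty(\Omega)$ with $\chi=1$ on $\Omega_\sigma$ and
$\|\chi\|_{W^{6,\infty}}\le C$. Let $g=\eta\chi w_1$, extended by zero. Taking
test functions of the form $\chi\varphi$, with $\varphi\in C_0^\infty(\R^2)$, we
get
\begin{equation}\label{eq:neg}
\|g\|_{H^{-6}(\R^2)}\le C\epsilon .
\end{equation}

By Proposition \ref{prop:direct}, $\chi w_1$ is bounded and Lipschitz on $\R^2$,
and it vanishes outside $\Omega$. So, for $x\in\Omega$ and $y\in\R^2$,
\[
|g(x)-g(y)|\le C\min\{|x-y|,1\}+C\,|\eta(x)-\eta(y)|\,\mathbf 1_\Omega(y).
\]
The function $\min\{|z|,1\}^2|z|^{-2-2s}$ is integrable on $\R^2$. Hence
\eqref{eq:apriori} and $|\Omega|\le M_1$ give $\|g\|_{H^s(\R^2)}\le C$.
H\"older's inequality for the Fourier transform, together with \eqref{eq:neg},
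yields
\begin{equation}\label{eq:product}
\|\eta w_1\|_{L^2(\Omega_\sigma)}\le\|g\|_{L^2(\R^2)}
\le C\|g\|_{H^{-6}(\R^2)}^{\frac s{6+s}}\|g\|_{H^s(\R^2)}^{\frac6{6+s}}
\le C\epsilon^{\frac s{6+s}} .
\end{equation}

For $0<\tau\le1$, split $\Omega_\sigma$ according to whether $|w_1|\ge\tau$ or
$|w_1|<\tau$. By \eqref{eq:product} and Proposition \ref{prop:global},
\[
\int_{\Omega_\sigma}\eta^2
\le\frac1{\tau^2}\int_{\Omega_\sigma}\eta^2w_1^2
+\overline\kappa^2\,\big|\{x\in\Omega_\sigma:|w_1(x)|<\tau\}\big|
\le C\big(\tau^{-2}\epsilon^{\frac{2s}{6+s}}+\tau^\theta\big).
\]
Choosing $\tau$ so that $\tau^{2+\theta}=\epsilon^{\frac{2s}{6+s}}$, we obtain
\eqref{eq:stability} with
\[
\beta=\frac{s}{6+s}\cdot\frac{\theta}{2+\theta}\in(0,1).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{Conclusions}

The unique continuation needed for the Winkler problem comes from one algebraic
fact. The derivatives $\partial^4w$, $\partial^5w$, $\partial^4\db w$ and their
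conjugates do not occur in the isotropic equation, and so the system for $U$
closes. The analysis in \cite{MRSV1} starts instead from the inequality
\[
|\Delta^3w|\le C\Big(|\nabla\Delta^2w|+\sum_{k=0}^4|\nabla^kw|\Big),
\]
which allows all fourth derivatives. The doubling inequality proved there covers
this larger class of functions and holds at every small scale. We do not recover
it, and the stability theorem does not require it.

The present argument relies on isotropy and on the dimension being two. As in
\cite{AMRSV}, the exponent $\beta$ depends on the data and on $\sigma$. We have
made no attempt to optimize it.

\begin{thebibliography}{99}

\bibitem{Al} G. Alessandrini, Global stability for a coupled physics inverse
problem, Inverse Problems 30 (2014) 075008.

\bibitem{AMRSV} G. Alessandrini, A. Morassi, E. Rosset, E. Sincich, S. Vessella,
Stable determination of the Winkler subgrade coefficient in a nanoplate, Proc.
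R. Soc. A 481 (2025) 20240647. Numbering refers to arXiv:2408.13625.

\bibitem{AMRV} G. Alessandrini, A. Morassi, E. Rosset, S. Vessella, Global
stability for an inverse problem in soil--structure interaction, Proc. R. Soc. A
471 (2015) 20150117.

\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset, S. Vessella, The stability
for the Cauchy problem for elliptic equations, Inverse Problems 25 (2009)
123004; arXiv:0907.2882.

\bibitem{BG} L. Boccardo, T. Gallou\"et, Non-linear elliptic and parabolic
equations involving measure data, J. Funct. Anal. 87 (1989) 149--169.

\bibitem{CT} M. Choulli, F. Triki, H\"older stability for an inverse medium
problem with internal data, arXiv:1712.04636.

\bibitem{Es} L. Escauriaza, Unique continuation for the system of elasticity in
the plane, Proc. Amer. Math. Soc. 134 (2006) 2015--2018.

\bibitem{FHS} A. Floer, H. Hofer, D. Salamon, Transversality in elliptic Morse
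theory for the symplectic action, Duke Math. J. 80 (1995) 251--292.

\bibitem{GL} N. Garofalo, F.-H. Lin, Monotonicity properties of variational
integrals, $A_p$ weights and unique continuation, Indiana Univ. Math. J. 35
(1986) 245--268.

\bibitem{KMZ} A. Kawano, A. Morassi, R. Zaera, Inverse load identification in
vibrating nanoplates, Math. Methods Appl. Sci. 46 (2023) 1045--1075.

\bibitem{KSW} C. Kenig, L. Silvestre, J.-N. Wang, On Landis' conjecture in the
plane, Comm. Partial Differential Equations 40 (2015) 766--789.

\bibitem{Lam} D. C. C. Lam, F. Yang, A. C. M. Chong, J. Wang, P. Tong,
Experiments and theory in strain gradient elasticity, J. Mech. Phys. Solids 51
(2003) 1477--1508.

\bibitem{Le} B. Ya. Levin, Lectures on Entire Functions, American Mathematical
Society, Providence, 1996.

\bibitem{MRS} A. Morassi, E. Rosset, E. Sincich, Unique identification of a
rigid inclusion in an elastic nanoplate from one measurement, arXiv:2612.09702.

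\bibitem{MRSV1} A. Morassi, E. Rosset, E. Sincich, S. Vessella, Strong unique
continuation and global regularity estimates for nanoplates, Ann. Mat. Pura
Appl. 203 (2024) 235--271; arXiv:2209.08830.

\bibitem{MRSV2} A. Morassi, E. Rosset, E. Sincich, S. Vessella, Size estimates
for nanoplates, Inverse Problems 39 (2023) 065005; arXiv:2209.09243.

\bibitem{NW} G. Nakamura, J.-N. Wang, Unique continuation for the
two-dimensional anisotropic elasticity system and its applications to inverse
problems, Trans. Amer. Math. Soc. 358 (2006) 2837--2853.

\bibitem{Ve} I. N. Vekua, Generalized Analytic Functions, Pergamon Press,
Oxford, 1962.

\end{thebibliography}
\end{document}
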